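# The mean square of the error term in the prime geodesic theorem for PSL(2, ℤ[i])

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E(X)$ be the error term in the prime geodesic theorem for the Picard group. We prove that, for large $V$,
$$V^{5/2}\ll \frac1V\int_V^{2V}|E(X)|^2\,dX\ll_\varepsilon V^{30/11+\varepsilon}.$$
The upper bound lowers the average exponent from $3/2$ to $15/11$. The lower bound disproves the conjecture $E(X)\ll X^{1+\varepsilon}$.

## 1. Introduction

Let $\Gamma=\mathrm{PSL}(2,\mathbb Z[i])$ and
$$\psi(X)=\sum_{N(P)\le X}\Lambda(P)=\tfrac12X^2+E(X).$$
The sum is over hyperbolic and loxodromic conjugacy classes, and $\Lambda(P)=\log N(P_0)$, where $P_0$ is the underlying primitive class.

**Previous results.** Chatzakos, Cherubini and Laaksonen [CCL] proved that, for $V\ge Y\gg1$,
$$\frac1Y\int_V^{V+Y}|E(X)|^2dX\ll V^{3+\varepsilon}(V/Y)^{2/3}.\tag{1.1}$$
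Kaneko [K1] also obtained the average exponent $3/2$. I know of no better mean square bound in the literature.

Pointwise, Sarnak [Sa] proved $E(X)\ll X^{5/3+\varepsilon}$. After several improvements, Li and Qi [LQ] proved the mean Lindelöf hypothesis for symmetric squares. With [BBCL] this gives the exponent $36/23$, and $34/23$ under the Lindelöf hypothesis for quadratic characters. Acosta Reche [AR] and Kaneko [K2] have recently applied the quadratic large sieve to the pointwise problem for the modular group, and Kaneko [K3] has applied it to Bianchi groups. (I have seen only parts of the current version of [K3]; they quote $V^{3+\varepsilon}$ for the second moment.) I claim no novelty for this use of the large sieve, and no new pointwise upper bound.

The lower bounds known to me have exponent $1$ [Na]. The conjectural bound $E(X)\ll X^{1+\varepsilon}$ appears, with numerical evidence, in [K1].

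**New results.**

**Theorem 1.** *For $V\ge2$ and $\varepsilon>0$,*
$$\frac1V\int_V^{2V}|E(X)|^2dX\ll_\varepsilon V^{30/11+\varepsilon}.$$

Thus the exponent $15/11=1.3636\ldots$ holds on average, unconditionally. By positivity, the right side of (1.1) can be replaced by $V^{30/11+\varepsilon}(V/Y)$. This improves (1.1) for $Y>V^{2/11}$. For smaller $Y$, (1.1) is already weaker than Sarnak's bound.

**Theorem 2.** *For all sufficiently large $V$,*
$$\frac1V\int_V^{2V}|E(X)|\,dX\gg V^{5/4}.$$
*In particular the mean square is $\gg V^{5/2}$, and $E(X)=\Omega(X^{5/4})$.*

I expect $5/4$ to be the true exponent, but do not prove this.

**Method.** We split $E$ into pieces of frequency about $T$. Following Soundararajan and Young [SY] and [BBCL], we treat low frequencies spectrally and high frequencies by the class number formula. The spectral part follows the method of Iwaniec and Luo–Sarnak, as in [Ko, CCL].

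Even with [LQ], the spectral method alone balances at the exponent $7/5$. Adding the arithmetic estimate of §5 gives $41/30$. The step to $15/11$ is Lemma 1(b), which finds cancellation among Kloosterman sums to one fixed modulus by averaging over angular characters.

Theorem 2 isolates a single frequency, as in the Gauss circle problem. The competing terms have the same power of $V$ as the main term, and we beat them by a power of $\log V$.

## 2. Notation and quoted results

Put $\mathcal O=\mathbb Z[i]$, $Nz=|z|^2$, $e(t)=e^{2\pi it}$ and $e[z]=e(\operatorname{Re}z)$. The functions $\zeta,\mu,\tau,\varphi$ are those of $\mathbb Q(i)$. Moduli and divisors run over nonzero ideals, identified with fixed generators, unless stated otherwise. The variables $n,k,l$ run over elements. The constant $A$ is arbitrarily large. We write
$$\tilde g(r)=\int_{\mathbb R} g(t)e^{irt}dt,\qquad \widehat W(\xi)=\int_{\mathbb C}W(z)e[-\xi z]\,dz.$$

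**Kloosterman sums.** Let $\rho_q(n)=\#\{a \bmod q: a^2-na+1\equiv0\}$ and
$$S(k;q)=\sum_{a\in(\mathcal O/q)^\times}e[k(a+a^{-1})/q]=\sum_{n\bmod q}\rho_q(n)e[kn/q].$$
These sums are real. Poisson summation gives
$$\sum_n\rho_q(n)W(n)=\frac1{Nq}\sum_kS(k;q)\widehat W(k/q).\tag{2.1}$$
Weil's bound [Mo, (3.5)] is $S(k;q)\ll\tau(q)N((k,q))^{1/2}(Nq)^{1/2}$. It implies, using Parseval for the second estimate,
$$\sum_{0<Nk\le 2K}S(k;q)^2\ll K(Nq)^{1+\varepsilon},\qquad \sum_{n\bmod q}\rho_q(n)^2\ll (Nq)^{1+\varepsilon}.\tag{2.2}$$

**Traces.** For $n\in\mathbb C\setminus[-2,2]$ write $n=z+z^{-1}$ with $z=e^{t/2+i\theta}$ and $t>0$, and put $\ell(n)=t$. Both $Nn$ and $|n^2-4|$ equal $e^{\ell(n)}+O(1)$, and the area element is $\frac12|n^2-4|\,dt\,d\theta$. For real $t$ define
$$J(t,\xi)=\frac1{2\pi}\int_0^{2\pi}e[\xi(z+z^{-1})]\,d\theta=J_0\big(2\pi|e^{t/2}\xi+e^{-t/2}\bar\xi|\big).$$
This is even in $t$. We use the standard expansion, for $y\gg1$,
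$$J_0(2\pi y)=\sum_\pm e(\pm y)V_\pm(y),\quad V_\pm^{(j)}(y)\ll y^{-1/2-j},\quad V_\pm(y)=\frac{e(\mp1/8)}{2\pi\sqrt y}+O(y^{-3/2}).\tag{2.3}$$

**The class number formula.** For $n\in\mathcal O\setminus[-2,2]$ put
$$\mathcal L(s,n)=\frac{\zeta(2s)}{\zeta(s)}\sum_q\frac{\rho_q(n)}{(Nq)^s}=\sum_q\frac{\lambda_q(n)}{(Nq)^s},\qquad L(n)=\mathcal L(1,n).$$
Let $\chi_n$ and $\mathfrak D$ be the character and relative discriminant of the quadratic extension $\mathbb Q(i,\sqrt{n^2-4})$ of $\mathbb Q(i)$. Write $(n^2-4)=\mathfrak D\mathfrak c^2$. Szmidt's version of Zagier's factorization [Sz, Prop. 6] is
$$\mathcal L(s,n)=L(s,\chi_n)\sum_{d_1d_2\mid\mathfrak c}\mu(d_1)\chi_n(d_1)(Nd_1)^{-s}(Nd_2)^{1-2s}.\tag{2.4}$$
In particular $L(n)\ll (Nn)^\varepsilon$. By [CWZ] (see [BBCL, Thm. 3.1]) there is a constant $C>0$ such that
$$\psi(X)=C\sum_{\ell(n)\le\log X}|n^2-4|L(n)+O(\log X).\tag{2.5}$$

**The quadratic large sieve** [On, GL]. Let $\chi$ run over the characters of quadratic extensions of $\mathbb Q(i)$ with $N\mathfrak D\le D$. If $|c_m|\le1$, then
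$$\sum_\chi\Big|\sum_{Nm\le M}c_m\chi(m)\Big|^2\ll(DM)^\varepsilon(D+M)M.\tag{2.6}$$
The cited analogue of Heath-Brown's inequality has odd squarefree moduli and arguments. To deduce (2.6), sort the radicands by their unit and $(1+i)$ parts, write $m=(1+i)^ab^2m_1$ with $m_1$ odd and squarefree, and apply Minkowski's inequality in $a,b$.

**Trace formulas.** Let $u_j$ be an orthonormal basis of Hecke–Maass cusp forms, with eigenvalues $1+r_j^2$. For $\Gamma$ we may take all $r_j>0$. We have $\#\{j:|r_j-r|\le1\}\ll(1+|r|)^2$ [BCCFL, (2.1)]. Hence, on any interval $I$ of bounded length,
$$\int_I\Big|\sum_ja_je^{\pm ir_jx}\Big|^2dx\ll\sum_j|a_j|^2(1+r_j)^2.\tag{2.7}$$

Let $F\in C_c^\infty(\mathbb R)$ be even and vanish near $0$. Put $h=\tilde F$ and $\mathcal E=\|F\|_1+\int|h(r)|(1+|r|)^\varepsilon dr$. The Selberg trace formula [EGM, §6.5] gives
$$\sum_P\frac{\Lambda(P)F(\log N(P))}{m(P)\,|(\operatorname{tr}P)^2-4|}=h(i)+\sum_jh(r_j)+O(\mathcal E).\tag{2.8}$$
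Here $m(P)$ is the order of the torsion subgroup of the centralizer. It equals $1$ except along finitely many closed geodesics.

Let $v_j(k)$ be the Fourier coefficients of $u_j$ multiplied by $(r_j/\sinh\pi r_j)^{1/2}$. For $k\neq0$, the Kuznetsov formula [Mo] (see [CCL, §2]) gives, with an absolute constant $c$,
$$\sum_j|v_j(k)|^2h(r_j)=c\sum_{q\in\mathcal O\setminus\{0\}}\frac{S(k;q)}{Nq}\int F''(t)J(t,k/q)\,dt+O\big((Nk)^\varepsilon\mathcal E\big).\tag{2.9}$$
Indeed, by [BM, Thm. 12.1] the Bessel kernel is a constant times $\int e^{irt}J(t,k/q)dt$, and it is integrated against $r^2h(r)\,dr$. The diagonal term is a multiple of $F''(0)=0$. The Eisenstein term is included in the error.

**Symmetric squares.** The series
$$\sum_{k\ne0}|v_j(k)|^2(Nk)^{-s}=4|v_j(1)|^2\,\frac{\zeta(s)}{\zeta(2s)}L(s,\mathrm{sym}^2u_j)\tag{2.10}$$
has a positive residue at $s=1$ independent of $j$. Also $v_j(1)\ll r_j^\varepsilon$ [Ko, Prop. 3.1]. By Li and Qi [LQ, Thm. 1],
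$$\sum_{r_j\le U}|L(s,\mathrm{sym}^2u_j)|^2\ll|s|^{12}U^{3+\varepsilon}\qquad(\operatorname{Re}s=\tfrac12).\tag{2.11}$$

## 3. Mean values of Kloosterman sums

Fix a smooth $f\ge0$, supported in $[1/2,2]$, with $\sum_{j\ge0}f(y/2^j)=1$ for $y\ge1$. In this section $K,Q\ge1$, the variable $q$ runs over elements with $Q\le Nq<2Q$, and $|b_q|\le1$. Put
$$\mathcal D(r)=\sum_qb_q\sum_kf(Nk/K)\,S(k;q)\,N(k/q)^{ir}.$$

**Lemma 1.** *Let $Z\ge1$ and $\mathcal I(Z)=\int_{-Z}^Z|\mathcal D(r)|^2dr$.*

(a) $\mathcal I(Z)\ll(KQ)^\varepsilon KQ^2\big(Z\sqrt{KQ}+KQ\big)$.

(b) *If $K\le Q$, then* $\mathcal I(Z)\ll KQ^{3+\varepsilon}\big(ZQ^{1/4}+Q^{1/2}\big)$.

*Proof.* Fix an even smooth $\gamma$, supported in $[-1,1]$, with $\tilde\gamma\ge0$ on $\mathbb R$ and $\tilde\gamma\ge1$ on $[-1,1]$.

(a) Let $\mathcal D_d$ be the part of $\mathcal D$ with $(k,q)=(d)$. Write $k=dk_1$, $q=dq_1$ and $M=KQ/(Nd)^2$. The coefficients of $\mathcal D_d$ are $\ll Q^{1/2+\varepsilon}(Nd)^{1/2}$.

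Insert $\tilde\gamma(r/Z)$ and expand the square. Two terms interact only if the positive integers $N(k_1q_2),N(k_2q_1)\ll M$ differ by $O(M/Z)$. By the divisor bound there are $\ll M^{1+\varepsilon}(1+M/Z)$ such quadruples. Hence
$$\int_{-Z}^Z|\mathcal D_d|^2\ll(KQ)^\varepsilon KQ^2\Big(\frac Z{Nd}+\frac{KQ}{(Nd)^3}\Big).$$
Minkowski's inequality over $Nd\le2\min(K,Q)\le2\sqrt{KQ}$ gives (a).

(b) Put $B=Q^{1/4}$. By enlarging $Z$ we may assume $Z\ge B$. Fix $q$ and write $q=q_1q_2$, where $q_1$ is the product of the odd primes dividing $q$ exactly once. Put $a_k=f(Nk/K)S(k;q)$. Since $\sum_q(Nq_2)^{1/4}\ll Q$, Minkowski's inequality reduces (b) to
$$\int_{-Z}^Z\Big|\sum_ka_k(Nk)^{ir}\Big|^2dr\ll (Nq_2)^{1/2}ZBKQ^{1+\varepsilon}.\tag{3.1}$$

*Step 1: enlarging the family.* By positivity, the left side of (3.1) is at most
$$\sum_{p\in\mathbb Z}\tilde\gamma\Big(\frac pB\Big)\int\tilde\gamma\Big(\frac rZ\Big)\Big|\sum_ka_k(Nk)^{ir}\Big(\frac k{|k|}\Big)^p\Big|^2dr=4\pi^2ZB\sum_l\sum_kS(k;q)S(k+l;q)H_l(k),$$
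where, with $\arg\in(-\pi,\pi]$,
$$H_l(z)=f\Big(\frac{Nz}K\Big)f\Big(\frac{N(z+l)}K\Big)\gamma\big(Z\log N(1+l/z)\big)\,\gamma\big(B\arg(1+l/z)\big).$$
This vanishes unless $Nl\ll K/B^2$. By (2.2), the term $l=0$ contributes $\ll ZBKQ^{1+\varepsilon}$.

*Step 2: completion.* Let $l\ne0$. Use the coordinates $z=(u+iv)l/|l|$, so that
$$N(1+l/z)=1+\frac{|l|(2u+|l|)}{u^2+v^2}.$$
Put $U=\min(\sqrt K,K/(Z|l|))$. Then $H_l$ is supported in a rectangle $|2u+|l||\ll U$, $|v|\ll\sqrt K$. On its support,
$$\partial_u^i\partial_v^j\big(Z\log N(1+l/z)\big)\ll U^{-i}K^{-j/2}.$$
The derivatives of order $j\geq1$ of $B\arg(1+l/z)$ are $\ll B|l|K^{-(j+1)/2}\ll K^{-j/2}$. Thus $\partial_u^i\partial_v^jH_l\ll U^{-i}K^{-j/2}$. Writing $\xi l/|l|=\xi_1+i\xi_2$, we get
$$\widehat H_l(\xi)\ll U\sqrt K\,(1+U|\xi_1|)^{-2}(1+\sqrt K|\xi_2|)^{-2}.$$
This majorant has integral $O(1)$. Since $U\le\sqrt K\le|q|$, it varies by a bounded factor on each cell of the lattice $q^{-1}\mathcal O$. Therefore $(Nq)^{-1}\sum_{h\in\mathcal O}|\widehat H_l(h/q)|\ll1$. Poisson summation now gives
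$$\sum_kS(k;q)S(k+l;q)H_l(k)\ll\max_h|\mathcal C(l,h)|,$$
where
$$\mathcal C(l,h)=\sum_{k\bmod q}S(k;q)S(k+l;q)e[hk/q]=Nq\sum_{n\bmod q}\rho_q(n)\rho_q(n+h)e[ln/q].$$

*Step 3: the complete sum.* The last sum factors by the Chinese remainder theorem. The factor modulo $q_2$ is $\ll(Nq_2)^{1+\varepsilon}$, by Cauchy's inequality and (2.2).

At a prime $\varpi\mid q_1$ we have $\rho_\varpi(n)=1+\big(\frac{n^2-4}\varpi\big)$, so the local factor is $O(N\varpi)$. If $\varpi\nmid l$, the additive character is nontrivial. Weil's bound for mixed character sums then gives $O((N\varpi)^{1/2})$ for every $h$. Hence
$$\mathcal C(l,h)\ll Q^{3/2+\varepsilon}(Nq_2)^{1/2}N((l,q))^{1/2}.$$
The sum of this over $0<Nl\ll K/B^2$ is $\ll KB^{-2}Q^{3/2+\varepsilon}(Nq_2)^{1/2}$. As $B^2=Q^{1/2}$, this proves (3.1). ∎

From here to the end of §6, $X$ is large and $1\le T\le X$. We write $\|\cdot\|$ for the $L^2$ norm over $x\in I=[\log X-1,\log X+1]$. The notation $a\lessapprox b$ means $a\ll_\varepsilon X^\varepsilon b$.

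**Lemma 2.** *Let $g$ be smooth and supported in $[-1/T,1/T]$. Suppose that $g^{(j)}\ll T^j$, and that $\tilde g(r)\ll T^{-1}((1+|r|)/T)^\alpha$ for a fixed $\alpha\ge0$. Put $Z=(XK/Q)^{1/2}$ and*
$$\Phi_g(x,\xi)=\int g(t-x)J(t,\xi)\,dt,\qquad \mathcal S(x)=\frac X{Q^2}\sum_qb_q\sum_kf\Big(\frac{Nk}K\Big)S(k;q)\Phi_g(x,k/q).$$

(i) *If $Z\ge T$, then $\mathcal S(x)\ll XK(T/Z)^A$ on $I$.*

(ii) *If $Z\ge1$ and $K,Q\le X^{O(1)}$, then*
$$\|\mathcal S\|^2\lessapprox\Big(\frac ZT\Big)^{2\alpha}\mathcal M+\frac{QZ^5}{T^2X^2},\qquad\text{where }\ \mathcal M=\frac{Z^2}{T^2}(X^{1/2}+Q).$$
*If also $K\le Q$, one may instead take $\mathcal M=XT^{-2}(ZQ^{1/4}+Q^{1/2})$.*

*Proof.* For the relevant $t$ and $\xi=k/q$, the function $y(t)=|e^{t/2}\xi+e^{-t/2}\bar\xi|$ satisfies $y\asymp y'\asymp Z$ and $y^{(j)}\ll Z$. Integration by parts with (2.3) gives $\Phi_g\ll(T/Z)^A$. This proves (i).

For (ii), note that $y(t)=e^{t/2}|\xi|+O(Z/X)$. Hence
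$$J(t,\xi)=J_0(2\pi e^{t/2}|\xi|)+O(Z^{1/2}/X).$$
By (2.2), the error contributes $\lessapprox KZ^{1/2}/(TQ^{1/2})=Q^{1/2}Z^{5/2}/(TX)$ to $\mathcal S$.

Let $j_Z(y)$ be $J_0(2\pi e^{y/2})$ times a fixed smooth cutoff in $y-2\log Z$ that equals $1$ on $[-4,4]$. In our range $J_0(2\pi e^{t/2}|\xi|)=j_Z(t+\log N\xi)$. By (2.3), the second derivative test and integration by parts,
$$\tilde j_Z(r)\ll Z^{-1}(1+|r|/Z)^{-A}.$$
On $I$, the main part of $\mathcal S(x)$ equals
$$\frac X{2\pi Q^2}\int\tilde g(r)\,\tilde j_Z(-r)\,\mathcal D(r)\,e^{irx}dr.$$
By Plancherel, its squared norm is
$$\ll \Big(\frac ZT\Big)^{2\alpha}\frac{X^2}{Q^4T^2Z^2}\sum_{j\ge0}2^{-2j}\mathcal I(2^jZ).$$
Now apply Lemma 1 and substitute $K=QZ^2/X$. ∎

## 4. Low frequencies

Fix a smooth $\eta$ that equals $1$ on $(-\infty,-1]$ and satisfies $\eta(u)+\eta(-u)=1$. Then $w(u)=\eta(2u)-\eta(u)$ is odd and supported in $[-1,1]$. Define
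$$D_T(x)=e^{-x}\int w(T(t-x))\,dE(e^t).$$

**Proposition 3.** *We have $\|D_T\|^2\ll T^3$. If $T\le X^{12/25}$ and $X/T^2\le Q_0\le X$, then*
$$\|D_T\|^2\lessapprox\frac{XT}{Q_0}+\frac{Q_0T^4}{X^2}+\min\Big\{X^{1/2}+Q_0,\ \frac{XQ_0^{1/4}}T+\frac{XQ_0^{1/2}}{T^2}\Big\}.$$

*Proof.* Put $g_0(u)=e^uw(Tu)$ and $F(t)=g_0(t-x)+g_0(-t-x)$. The transform of $F$ is
$$h_x(r)=e^{irx}\tilde g_0(r)+e^{-irx}\tilde g_0(-r).$$
Since $\int w=0$,
$$\tilde g_0(r)=T^{-1}\tilde w\Big(\frac{r-i}T\Big)\ll T^{-1}\min\Big\{\frac{1+|r|}T,\ \Big(1+\frac{|r|}T\Big)^{-A}\Big\}.$$
In (2.8) use $|(\operatorname{tr}P)^2-4|=N(P)+O(1)$ and $\psi(X)\ll X^2$. The term $h_x(i)$ accounts for the main term of $\psi$, so
$$D_T(x)=\sum_jh_x(r_j)+O(T^\varepsilon).\tag{4.1}$$
The first assertion now follows from (2.7).

Put $K=Q_0T^2/X\ge1$. Apply Mellin inversion to (2.10) and shift to $\operatorname{Re}s=1/2$. By (2.11),
$$\frac1K\sum_kf(Nk/K)|v_j(k)|^2=c_f+K^{-1/2}R_j,\qquad\sum_{r_j\le U}|R_j|^2\ll U^{3+\varepsilon},$$
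where $c_f>0$ is a constant and $R_j$ does not depend on $x$. By (2.7),
$$\Big\|K^{-1/2}\sum_jR_jh_x(r_j)\Big\|^2\lessapprox T^3/K=XT/Q_0.$$

Let $g=T^{-2}g_0''$, which satisfies the hypotheses of Lemma 2 with $\alpha=3$. By (2.9) it remains to estimate
$$\frac{T^2}K\sum_kf(Nk/K)\sum_{q\ne0}\frac{S(k;q)}{Nq}\Phi_g(x,k/q).$$
Split the sum over $q$ into dyadic blocks. The block $Q\le Nq<2Q$ equals $(T/Z)^2\mathcal S(x)$ with $b_q=Q/Nq$, and $(Z/T)^2=Q_0/Q$.

*Blocks with $Z>TX^\varepsilon$.* These are negligible by Lemma 2(i).

*Blocks with $1\le Z\le TX^\varepsilon$.* There are $O(\log X)$ of them, and they have $Q\ge Q_0X^{-2\varepsilon}\ge K$. By Lemma 2(ii), each has squared norm
$$\lessapprox\frac{Q_0}Q\mathcal M+\frac{Q_0T^4}{ZX^2}.$$
Since $Q_0\lessapprox Q$ and $Z\lessapprox T$, the two choices of $\mathcal M$ give the two entries of the minimum.

*Blocks with $Z<1$.* Here the power series of $J_0$ gives $\partial_t^jJ\ll Z^2$ for $j\ge1$. Using $\int w=0$ again,
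$$\Phi_g(x,\xi)=T^{-2}\int w(Tu)e^u\,\partial_t^2J(x+u,\xi)\,du\ll T^{-4}Z^2.$$
By (2.2) these blocks, which have $Q>XK$, contribute
$$\ll XKT^{-2}\sum_{Q=2^j>XK}Q^{-1/2+\varepsilon}\lessapprox Q_0^{1/2}/T.$$
The square of this is absorbed by either entry of the minimum. ∎

## 5. High frequencies

Put $y=X^{2/3}$ and
$$L^\flat(n)=\sum_{Nq\le y}\frac{\lambda_q(n)}{Nq}=\sum_{Nq\le y}\beta_q\frac{\rho_q(n)}{Nq},\qquad \beta_q=\sum_{N(a^2bq)\le y}\frac{\mu(b)}{N(a^2b)}\ll\log X.$$

**Lemma 4.** $\sum_{Nn\asymp X}|L(n)-L^\flat(n)|^6\lessapprox1$.

*Proof.* Let $\chi$ run over the distinct characters $\chi_n$ that occur. Their conductors have norm $\ll X^2=y^3$. Put
$$R_\chi(u)=\sum_{Nm>u}\frac{\chi(m)}{Nm},\qquad R^*_\chi=\sup_{u>0}\frac{|R_\chi(u)|}{1+(y/u)^{1/2}}.$$
By (2.4),
$$|L(n)-L^\flat(n)|\le\sum_{d_1d_2\mid\mathfrak c}\frac{|R_{\chi_n}(y/N(d_1d_2^2))|}{N(d_1d_2)}\lessapprox R^*_{\chi_n}.$$

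Each $\chi$ comes from $O(1)$ values of $n$. Indeed, the corresponding numbers $z$ are units of relative norm $1$ in one field, and $|z|^2\asymp X$. A quotient $z'$ of two of them has $z'+1/z'\in\mathcal O$. So either $z'$ is one of eight roots of unity, or $|\log|z'||\gg1$.

It therefore suffices to show $\sum_\chi (R^*_\chi)^6\lessapprox1$. For $M=2^j\le X^4$ let
$$A_M(\chi)=\int_{-1/2}^{1/2}\min(M,|\theta|^{-1})\Big|\sum_{M\le Nm<2M}\frac{\chi(m)e(\theta Nm)}{Nm}\Big|\,d\theta.$$
This bounds the sum of $\chi(m)/Nm$ over $Nm$ in any subinterval of $[M,2M)$. The cube of the inner sum has length at most $8M^3$ and coefficients $\ll M^{-3+\varepsilon}$. By (2.6) and Minkowski's inequality,
$$\Big(\sum_\chi A_M(\chi)^6\Big)^{1/6}\lessapprox1+(y/M)^{1/2}.$$
By periodicity, $\sum_{Nm\le u}\chi(m)\ll Xu^{1/2}$ for $u\ge X^2$. Hence $R_\chi(u)\ll1/X$ for $u\ge X^4$, and
$$R^*_\chi\ll \frac1X+\sum_M\frac{A_M(\chi)}{1+(y/M)^{1/2}}.$$
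The lemma follows. ∎

**Proposition 5.** *If $X^{1/3}\le T\le X^{2/3}$, then $\|D_T\|^2\lessapprox X^{2/3}+X^{5/3}T^{-2}$.*

*Proof.* Put $W_x(n)=w(T(\ell(n)-x))/|n^2-4|$. Its support contains $\lessapprox X/T$ Gaussian integers, and there $|n^2-4|=e^x(1+O(1/T))$. Since $\int w=0$, the main term of $\psi$ contributes $O(X/T^2)$ to $D_T$. So (2.5) gives
$$D_T(x)=Ce^x\sum_nL(n)W_x(n)+O(X^{1/3+\varepsilon}).$$
By Cauchy's inequality, Hölder's inequality and Lemma 4, the contribution of $L-L^\flat$ has squared norm
$$\lessapprox\frac X{T^2}\sum_{Nn\asymp X}|L(n)-L^\flat(n)|^2\lessapprox\frac{X^{5/3}}{T^2}.$$

With $g(u)=w(Tu)$ we have $\widehat W_x(\xi)=\pi\Phi_g(x,\xi)$, which vanishes at $\xi=0$. By (2.1), the contribution of $L^\flat$ is
$$\pi Ce^x\sum_{Nq\le y}\frac{\beta_q}{(Nq)^2}\sum_{k\ne0}S(k;q)\Phi_g(x,k/q).$$
Split $q$ dyadically and split $k$ using $f$. All blocks have $Z\ge1$, and those with $Z>TX^\varepsilon$ are negligible in total by Lemma 2(i). By Lemma 2(ii) with $\alpha=0$, each of the remaining $O(\log^2X)$ blocks has squared norm
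$$\lessapprox X^{1/2}+y+yT^3/X^2\ll X^{2/3}.\qquad∎$$

## 6. Proof of Theorem 1

We claim that $\|D_T\|^2\lessapprox X^{8/11}$ for $1\le T\le X^{2/3}$. This follows from the table, in which every bound is $O(X^{8/11})$.

| Range of $T$ | Estimate used | Bound for $\Vert D_T\Vert^2$, up to $X^\varepsilon$ |
|---|---|---|
| $[1,X^{1/5}]$ | Prop. 3, first assertion | $T^3$ |
| $[X^{1/5},X^{5/11}]$ | Prop. 3, $Q_0=X^{8/11}$, first entry | $X^{3/11}T+X^{8/11}$ |
| $[X^{5/11},X^{31/66}]$ | Prop. 3, $Q_0=T^{8/5}$, second entry | $XT^{-3/5}+T^{28/5}X^{-2}$ |
| $[X^{31/66},X^{2/3}]$ | Prop. 5 | $X^{2/3}+X^{5/3}T^{-2}$ |

Let $T_1$ be the largest power of $2$ not exceeding $X^{2/3}$. The function
$$\eta(T_1u)-\eta(T_1(u+1))=\eta(u)-\eta(u+1)+\sum_{T=2^j<T_1}\big(w(Tu)-w(T(u+1))\big)$$
equals the indicator of $(-1,0]$, except within $1/T_1$ of the endpoints. Put $u=t-x$, where $\log X\le x\le\log X+1$, and integrate against $dE(e^t)$.

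By (2.5), the discrepancy at the endpoints costs $\lessapprox X^2/T_1\ll X^{4/3}$. The fixed function $\eta(u)-\eta(u+1)$ contributes $O(X)$, by the proof of (4.1) with $T=1$, which does not need mean zero. Thus
$$E(e^x)-E(e^{x-1})=\sum_{T=2^j<T_1}\big(e^xD_T(x)-e^{x-1}D_T(x-1)\big)+O(X^{4/3+\varepsilon}).$$
The $L^2$ norm of this over $[\log X,\log X+1]$ is $\lessapprox X^{1+4/11}$. Summing over $X=V,V/e,V/e^2,\dots$ proves Theorem 1. ∎

**Remark.** The only input from a preprint is (2.11). The older bound $|s|^{O(1)}U^{4+\varepsilon}$ of [BCCFL, Thm. 3.3] replaces $XT/Q_0$ by $XT^2/Q_0$ in Proposition 3. Taking $Q_0=X^{8/9}$ and switching to Proposition 5 at $T=X^{7/18}$ then gives the mean square bound $V^{26/9+\varepsilon}$, which is still below $V^3$.

## 7. Proof of Theorem 2

Put $R=\sqrt V$. Fix a nonzero smooth $\omega\ge0$ with compact support in $(1,\sqrt2)$. Fix also a positive integer $m$, chosen in Step 2, and put $\nu=\sqrt m$. Define
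$$\Sigma=\sum_nL(n)\,\omega(|n|/R)\,e(-\nu|n|),\qquad\Theta(X)=X^{-1}\omega(\sqrt X/R)\,e(-\nu\sqrt X).$$
We have $\Theta'\ll V^{-3/2}$ and $\int\Theta(X)X\,dX\ll1$. Also
$$|n^2-4|\,\Theta(e^{\ell(n)})=Nn\,\Theta(Nn)+O(V^{-1/2}).$$
So (2.5) gives
$$C\Sigma=-\int_V^{2V}\Theta'(X)E(X)\,dX+O(V^{1/2+\varepsilon}).$$
It therefore suffices to prove $|\Sigma|\gg R^{3/2}$.

### Step 1: a Fourier expansion

Put $\delta=|n^2-4|$ and
$$\Xi(s)=(\delta/\pi^2)^s\,\Gamma(s)^2\zeta(s)\mathcal L(s,n).$$
The finite sum in (2.4), multiplied by $(N\mathfrak c)^s$, is invariant under $s\mapsto1-s$. The remaining factor of $\Xi$ is the completed Dedekind zeta function of $\mathbb Q(i,\sqrt{n^2-4})$. Hence $\Xi(s)=\Xi(1-s)$. The only poles of $\Xi$ are simple poles at $0$ and $1$, and the residue at $1$ is $\delta L(n)/4\pi$.

Shifting the integral of $(2s-1)\Xi(s)$ from $\operatorname{Re}s=2$ to $\operatorname{Re}s=-1$ gives
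$$L(n)=\frac1\delta\sum_q\rho_q(n)\,G\Big(\frac{Nq}\delta\Big),\qquad G(u)=\frac{4\pi}{2\pi i}\int_{(2)}(2s-1)\zeta(2s)\Gamma(s)^2(\pi^2u)^{-s}ds.$$
Here $u^jG^{(j)}(u)\ll u^{-1/4}(1+u)^{-A}$ and $\int_0^\infty G=4\zeta(2)/\pi$. By (2.2) we have $\rho_q(n)\ll(Nq)^{1/2+\varepsilon}$. So replacing $\delta$ by $Nn$ changes $\Sigma$ by $O(V^{1/2+\varepsilon})$.

Now apply (2.1) and collect equal fractions, using $S(dk;dq)=S(k;q)\varphi(dq)/\varphi(q)$. With $\xi=k/q$ in lowest terms,
$$\Sigma=\sum_{\xi\in\mathbb Q(i)}\frac{S(k;q)}{(Nq)^2}\,\mathcal J(\xi)+O(V^{1/2+\varepsilon}),\tag{7.1}$$
where
$$\mathcal J(\xi)=2\pi\int_0^\infty B_q(r)\,\omega(r/R)\,e(-\nu r)J_0(2\pi|\xi|r)\,r\,dr,$$
$$B_q(r)=\frac{Nq}{r^2}\sum_d\frac{\varphi(dq)}{\varphi(q)Nd}\,G\Big(\frac{N(dq)}{r^2}\Big).$$
Since $\varphi(dq)\le\varphi(q)Nd$, we have $B_q^{(j)}(r)\ll R^{-j}(1+Nq/V)^{-A}$ for $r\asymp R$, independently of $m$. Since $\sum_{Nd\le u}\varphi(d)/Nd\sim\pi u/(4\zeta(2))$, we have $B_1(r)\to1$ as $r\to\infty$.

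Integrate by parts in $r$, using (2.3) if $|\xi|\ge\nu/2$ and the angular integral for $J_0$ otherwise. This gives
$$\mathcal J(\xi)\ll R^{3/2}\big(1+R\big||\xi|-\nu\big|\big)^{-A}(1+Nq/V)^{-A}.\tag{7.2}$$

### Step 2: the terms with $N\xi=m$

For these terms (2.3) gives, uniformly in $q$,
$$\mathcal J(\xi)=e(-1/8)\,\nu^{-1/2}\int B_q(r)\,\omega(r/R)\,r^{1/2}dr+O(R^{1/2}).$$
Take $m=\prod p^{a_p}$ over rational primes $p\equiv1\pmod4$, with $a_p=m_0$ for $p\le m_0$ and $a_p=0$ otherwise. There are $r_2(m)=4\prod(a_p+1)$ integral $\xi$ of norm $m$.

For a general $\xi$ of norm $m$, the valuations at nonsplit primes vanish. Above a split prime $p$ there are $a_p+1$ integral choices of valuations. For each $j\ge1$ there are also two choices whose denominator is a prime power of norm $p^j$. Hence
$$\sum_{N\xi=m}\frac{\tau(q)}{(Nq)^{3/2}}=4\prod_{p\equiv1\,(4)}\Big(a_p+1+2\sum_{j\ge1}\frac{j+1}{p^{3j/2}}\Big)=r_2(m)\big(1+O(m_0^{-1/2})\big).$$
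By Weil's bound, the terms with $N\xi=m$ therefore contribute
$$e(-1/8)\,\nu^{-1/2}r_2(m)R^{3/2}\Big(\int\omega(u)u^{1/2}du+O(m_0^{-1/2})+o(1)\Big)$$
to (7.1). The $O$-constant is independent of $m_0$. We fix $m_0$ so large that this contribution has modulus $\gg R^{3/2}$ for large $R$.

### Step 3: the terms with $N\xi\neq m$

We show that these contribute $o(R^{3/2})$. For powers of two $Q,\Delta\ge1$ put $H=\Delta Q/R$ and
$$\mathcal U(Q,\Delta)=\sum_{Q\le Nq<2Q}\ \sum_{\substack{(k,q)=1\\0<|Nk-mNq|\le H}}|S(k;q)|.$$
By (7.2) it suffices to prove
$$\sum_{Q,\Delta}Q^{-2}\,\mathcal U(Q,\Delta)\,\Delta^{-3}(1+Q/V)^{-3}=o(1).\tag{7.3}$$
Weil's bound and the divisor bound give $Q^{-2}\mathcal U\ll(Q\Delta)^\varepsilon\Delta(Q/V)^{1/2}$. This disposes of all terms except those with $V^{0.99}\le Q\le V^{1.01}$ and $\Delta\le V^{0.01}$. For these we prove, with some $c_1>0$,
$$\mathcal U(Q,\Delta)\ll HQ^{3/2}(\log V)^{-c_1}.\tag{7.4}$$
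This says that $Q^{-2}\mathcal U\ll\Delta(Q/V)^{1/2}(\log V)^{-c_1}$, which implies (7.3). The argument follows a method of Hooley [Ho], used for Kloosterman sums by Fouvry and Michel [FM].

*A saving at each prime.* For coprime $a,b$ we have $S(k;ab)=S(kb^{-1};a)S(ka^{-1};b)$. So
$$\kappa(a)=(Na)^{-3/2}\sum_{k\in(\mathcal O/a)^\times}|S(k;a)|$$
is multiplicative, and $\kappa(\varpi^j)\ll j+1$ by Weil's bound.

Let $N\varpi=p$ be a large rational prime and put $s_k=S(k;\varpi)/\sqrt p$. Since $\sum_n\rho_\varpi(n)^2=2p-4$, Parseval gives $\sum_{k\ne0}s_k^2<p$. Hence
$$2\kappa(\varpi)\le2-\frac1p\sum_{k\ne0}(|s_k|-1)^2.$$
Identifying $\mathcal O/\varpi$ with $\mathbb F_p$, the sum $S(k;\varpi)$ is the classical Kloosterman sum $S(1,t^2k^2;p)$ for a fixed $t\ne0$. By Katz's theorem [Ka], the numbers $S(1,u;p)/\sqrt p$ with $u\in\mathbb F_p^\times$ become equidistributed for the Sato–Tate measure as $p\to\infty$. That measure has no atoms. So $|s_k|$ is bounded away from $1$ for at least half of all $k$. Thus
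$$\kappa(\varpi)\le1-c_2$$
for an absolute constant $c_2>0$.

*The sum over $k$.* Put $z=\exp(\log V/(\log\log V)^2)$. Write $q=ab$, where $a$ is composed of primes of norm at most $z$, and $b$ of primes of larger norm.

A disc of radius $r\ge1$ with arbitrary centre contains $\pi r^2+O(r^{2/3})$ points of $\mathcal O$. In our range $HV^{-1/10}\ge Q^{1/3}$. So each residue class to a modulus $d$ with $Nd\le V^{1/10}$ contains $O(H/Nd)$ points of the annulus $|Nk-mNq|\le H$.

If $Na\le V^{1/10}$, take $d=a$ and use Weil's bound modulo $b$. The inner sum in $\mathcal U$ is then $\ll HQ^{1/2}\kappa(a)\tau(b)$. Otherwise take $d=1$, which gives $\ll HQ^{1/2}\tau(q)$. Therefore
$$\mathcal U\ll HQ^{1/2}\sum_{Nq<2Q}\Big(\kappa(a)\tau(b)+\tau(q)\big(Na/V^{1/10}\big)^{1/\log z}\Big).\tag{7.5}$$

*The sum over $q$.* Suppose $\phi\ge0$ is multiplicative, with $\phi(\varpi)\ll1$ and $\phi(\varpi^j)\ll(N\varpi)^{j/4}$. Grouping ideals by norm and applying [HT, Thm. 01] gives
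$$\sum_{Nq<2Q}\phi(q)\ll\frac Q{\log Q}\exp\Big(\sum_{N\varpi<2Q}\frac{\phi(\varpi)}{N\varpi}\Big).$$
This applies, uniformly in $V$, to $\kappa(a)\tau(b)$ and to $\tau(q)(Na)^{1/\log z}$. Primes of degree two contribute $O(1)$ to the exponent. So the sum in (7.5) is
$$\ll Q(\log z)^{-c_2}\frac{\log Q}{\log z}+Q(\log Q)^6e^{-(\log\log V)^2/10}\ll Q(\log V)^{-c_2/2}.$$
This proves (7.4), and hence (7.3). Together with Step 2 it gives $|\Sigma|\gg R^{3/2}$, which proves Theorem 2. ∎
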